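\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\textbf{A direct proof of higher differentiability for non-homogeneous elliptic problems with sub-quadratic growth and Sobolev coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the sharp higher differentiability theorem of Clop, Gentile and Passarelli di Napoli for local minimizers of
$$\int_\Omega\left[F(x,Dw)-f\cdot w\right]dx,$$
where $F$ has $p$-growth, $1<p<2$, the coefficients are of class $W^{1,n}$, and $f\in L^{\frac{np}{n(p-1)+2-p}}$. We test the Euler--Lagrange system of the given minimizer with a second difference and average over the increment. No approximating problems, iteration lemma or earlier regularity results are needed.
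\end{abstract}

{\footnotesize\emph{Mathematics Subject Classification.} 35J47; 35J70; 49N60.}

\section{Introduction}

Throughout, $\Omega$ is a bounded open subset of $\R^n$, $n\ge3$, and $N\ge1$, $p\in(1,2)$, $\mu\in[0,1]$ are fixed. We study local minimizers of
\begin{equation}\label{energy}
\mathcal F(w,\Omega)=\int_\Omega\left[F(x,Dw(x))-f(x)\cdot w(x)\right]dx,\qquad w:\Omega\to\R^N,
\end{equation}
where $F:\Omega\times\R^{N\times n}\to[0,\infty)$ is measurable in $x$ and of class $C^1$ in $\xi$. With the notation
$$A=D_\xi F,\qquad H(\xi)=\left(\mu^2+|\xi|^2\right)^{\frac12},\qquad V_p(\xi)=H(\xi)^{\frac{p-2}{2}}\xi,$$
we require the following, for a.e.\ $x,y\in\Omega$ and all $\xi,\zeta\in\R^{N\times n}$.
\begin{itemize}
\item Growth: for some $0<\ell\le L$,
\begin{equation}\label{growth}
\ell H(\xi)^p\le F(x,\xi)\le LH(\xi)^p.
\end{equation}
\item Monotonicity: for some $\nu>0$,
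\begin{equation}\label{mono}
\langle A(x,\zeta)-A(x,\xi),\zeta-\xi\rangle\ge\nu\left(\mu^2+|\xi|^2+|\zeta|^2\right)^{\frac{p-2}{2}}|\zeta-\xi|^2.
\end{equation}
\item Sobolev dependence on $x$: for some function $g\ge0$,
\begin{equation}\label{coeff}
|A(x,\xi)-A(y,\xi)|\le|x-y|\,(g(x)+g(y))\,H(\xi)^{p-1}.
\end{equation}
\end{itemize}

Second order estimates for linear equations with $W^{1,n}$ coefficients go back to Miranda \cite{Mir}. For functionals with $p\ge2$ they are due to Passarelli di Napoli \cite{PdN}. When $1<p<2$ and $f=0$, the autonomous case was settled by Acerbi and Fusco \cite{AF}, and the case of Sobolev coefficients by Gentile \cite{Gen}. Clop, Gentile and Passarelli di Napoli \cite[Theorem 1.1]{CGP} then allowed a datum $f\in L^r_\loc$ with
$$r=\frac{np}{n(p-1)+2-p}<p'=\frac{p}{p-1},$$
and showed that no smaller exponent suffices. Our purpose is to give a simpler proof of their theorem, in the following form.

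\begin{thm}\label{main}
Assume \eqref{growth}--\eqref{coeff}, with $f\in L^r_\loc(\Omega,\R^N)$ and $g\in L^n_\loc(\Omega)$. Then every local minimizer $u\in W^{1,p}_\loc(\Omega,\R^N)$ of \eqref{energy} satisfies $V_p(Du)\in W^{1,2}_\loc(\Omega)$.

More precisely, there are $\varepsilon_0,c>0$, depending only on $n,N,p,\nu,L$, with the following property. If $B_R\Subset\Omega$ is any ball and $k\ge0$ is so large that $\|(g-k)_+\|_{L^n(B_R)}\le\varepsilon_0$, then
\begin{equation}\label{est}
\int_{B_{R/2}}|D(V_p(Du))|^2dx\le c\left(\frac1{R^2}+k^2\right)\int_{B_R}H(Du)^p\,dx+c\,\|f\|_{L^r(B_R)}^{p'}.
\end{equation}
In particular, with $\beta=2$ and $C=c\,\big(1+k^2R^2+R^2\|f\|_{L^r(B_R)}^{p'-r}\big)$,
\begin{equation}\label{estCGP}
\int_{B_{R/2}}|D(V_p(Du))|^2dx\le\frac{C}{R^\beta}\left[\int_{B_R}\big(H(Du)^p+|f|^r+g^n\big)\,dx+|B_R|\right].
\end{equation}
\end{thm}

A level $k$ as above always exists, by dominated convergence. Two further hypotheses of \cite{CGP}, the $C^2$ regularity of $F(x,\cdot)$ and a weighted Lipschitz bound on $A(x,\cdot)$, are not needed.

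Inequality \eqref{estCGP} is the estimate of \cite[Theorem 1.1]{CGP}, whose statement leaves the dependence of the constant unspecified. Our $C$ does not depend on $u$. One value serves for all balls in a given $\Omega'\Subset\Omega$, and for all balls in $\Omega$ if $f\in L^r(\Omega)$ and $g\in L^n(\Omega)$. For all sufficiently small balls in $\Omega'$ one can take $k=0$ and the structural constant $C=2c$. On arbitrary balls, some dependence on the local behaviour of $f$ and $g$ is unavoidable, as Section \ref{sec:example} shows.

The difficulty in the theorem is that the difference quotient method produces the integral $\int g^2H(Du)^p$, which is not known to be finite. For this reason the proof in \cite{CGP} first assumes $V_p(Du)\in W^{1,2}_\loc$ and derives an a priori estimate, by an iteration on concentric balls. It then mollifies $F$ and $f$, solves the regularized Dirichlet problems, invokes the known regularity of their solutions, and passes to a limit, which has to be identified with $u$. The later papers \cite{AGP} and \cite{CPR}, on widely singular and on anisotropic problems, also combine an a priori estimate with an approximation. Another route, taken in \cite{BCGOP} for $p=2$, is to begin with higher integrability of $Du$, obtained from the theory of VMO coefficients.

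Here we work with $u$ itself. The key observation, Lemma \ref{twopoint}, is that the error caused by the coefficients involves only the \emph{smaller} of $H(Du(x))$ and $H(Du(x+h))$. We may therefore always evaluate $g$ and $Du$ at \emph{different} points. After averaging over $|h|<\rho$, the weight $g^2$ is replaced by its mean on balls of radius $\rho$, which is bounded. All terms are then finite, and the critical ones can be absorbed at each fixed scale $\rho$.

The other ingredients are known. The test function is Nirenberg's \cite{Nir}. The treatment of the cut-off term and the H\"older exponents for the datum are as in \cite{CGP}. Averaged differences were used to characterize Sobolev spaces by Bourgain, Brezis and Mironescu \cite{BBM}, and splittings like the one in Lemma \ref{split} are familiar in nonlocal problems, see Ignat and Rossi \cite{IR}. Writing $g$ as a bounded function plus a small one is standard, see for instance \cite{CMR}.

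Section \ref{sec:prelim} contains three elementary lemmas, Section \ref{sec:proof} the proof of Theorem \ref{main}, and Section \ref{sec:example} the example concerning $C$. We do not discuss the separate result \cite[Theorem 1.2]{CGP} on a priori bounded minimizers.

\section{Preliminary results}\label{sec:prelim}

The letter $c$ stands for positive constants depending only on $n,N,p,\nu,L$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\fint$ for an integral mean, and $2^*=\frac{2n}{n-2}$. All the exponents below are governed by the number $\theta=\frac{2-p}{p}\in(0,1)$, through the identities
\begin{equation}\label{exp}
\frac1p=\frac12+\frac\theta2,\qquad\qquad\frac1{r'}=\frac12+\frac{\theta}{2^*}=\frac1p-\frac\theta n.
\end{equation}

By \eqref{mono}, $F(x,\cdot)$ is convex. Hence, for $|e|=1$, \eqref{growth} gives
$$H(\xi)\langle A(x,\xi),e\rangle\le F(x,\xi+H(\xi)e)\le L\,(2H(\xi))^p,$$
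and therefore
\begin{equation}\label{Abound}
|A(x,\xi)|\le4L\,H(\xi)^{p-1}.
\end{equation}

\subsection{Difference quotients}

For $h\in\R^n$ let $\tau_hv(x)=v(x+h)-v(x)$. If $v$ is a Sobolev function, then
\begin{equation}\label{ftc}
|\tau_hv(x)|\le|h|\int_0^1|Dv(x+th)|\,dt\quad\text{for a.e.\ }x,\qquad\text{and so}\qquad\|\tau_hv\|_q\le|h|\,\|Dv\|_q .
\end{equation}
Fix an even function $0\le\omega\in C_0^\infty(B_1)$ with $\int\omega=1$, and put $\omega_t=t^{-n}\omega(\cdot/t)$ and $v_t=v*\omega_t$.

\begin{lemma}\label{split}
For $v\in L^2(\R^n)$ and $\rho>0$,
$$\|v_\rho\|_{2^*}+\|Dv_\rho\|_2+\frac1\rho\|v-v_\rho\|_2\le\frac c\rho\fint_{B_\rho}\|\tau_hv\|_2\,dh.$$
\end{lemma}

\begin{proof}
We have $v_\rho-v=\int\omega_\rho(h)\,\tau_hv\,dh$ and $D_iv_\rho=-\int D_i\omega_\rho(h)\,\tau_hv\,dh$. Minkowski's inequality bounds the last two terms, and Sobolev's inequality then bounds the first.
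\end{proof}

\begin{lemma}\label{sum}
Let $\varphi\in W^{1,p}(\R^n)$ satisfy $|D\varphi|\le\Phi_1+\Phi_2$, with $\Phi_1\in L^{r'}$ and $\Phi_2\in L^p$. Then, for $|h|\le\rho$,
$$\|\tau_h\varphi\|_{r'}\le c\rho\left(\|\Phi_1\|_{r'}+\rho^{-\theta}\|\Phi_2\|_p\right).$$
\end{lemma}

\begin{proof}
Differentiating $\varphi_t(x)=\int\omega(z)\varphi(x+tz)\,dz$, we see that $|\partial_t\varphi_t|$ and $|D\varphi_t|$ are at most $(\Phi_1+\Phi_2)*\omega_t$. By Young's convolution inequality and \eqref{exp}, this function has $L^{r'}$ norm at most $M(t)=\|\Phi_1\|_{r'}+c\,t^{-\theta}\|\Phi_2\|_p$. Since $\varphi_t\to\varphi$ a.e.\ as $t\to0$, and $\theta<1$,
\[
\|\tau_h\varphi\|_{r'}\le2\|\varphi-\varphi_\rho\|_{r'}+\|\tau_h\varphi_\rho\|_{r'}\le2\int_0^\rho M(t)\,dt+\rho M(\rho)\le c\rho M(\rho).\qedhere
\]
\end{proof}

\subsection{The auxiliary function $V_p$}

For $\xi\ne\zeta$, put $m=(\mu^2+|\xi|^2+|\zeta|^2)^{1/2}$ and $d=|\zeta-\xi|$. We use the standard inequality \cite[Lemma 2.2]{AF}
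\begin{equation}\label{V}
c^{-1}m^{p-2}d^2\le|V_p(\zeta)-V_p(\xi)|^2\le c\,m^{p-2}d^2.
\end{equation}
To check it, let $|\xi|\le|\zeta|$ and note that $DV_p$ is symmetric, with eigenvalues between $\frac p2H^{(p-2)/2}$ and $H^{(p-2)/2}$. Integration along $[\xi,\zeta]$ gives the lower bound, and also the upper bound if $d\le H(\zeta)/2$. If $d>H(\zeta)/2$, the upper bound follows from $|V_p|\le H^{p/2}$.

The next lemma is the one that makes approximation unnecessary.

\begin{lemma}\label{twopoint}
For a.e.\ $x,y\in\Omega$ and all $\xi,\zeta\in\R^{N\times n}$,
\begin{align*}
\langle A(y,\zeta)-A(x,\xi),\zeta-\xi\rangle\ge{}&c^{-1}|V_p(\zeta)-V_p(\xi)|^2\\
&-c\,|x-y|^2(g(x)+g(y))^2\min\{H(\xi),H(\zeta)\}^p.
\end{align*}
\end{lemma}

\begin{proof}
The statement is symmetric in $(x,\xi)$ and $(y,\zeta)$, so let $|\xi|\le|\zeta|$ and $\xi\neq\zeta$. Put $\delta=|A(y,\xi)-A(x,\xi)|$. By \eqref{mono}, the left-hand side is at least $\nu m^{p-2}d^2-\delta d$. If $\delta\le\frac\nu2m^{p-2}d$, the claim follows from \eqref{V}.

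Otherwise $m^{p-2}d<2\delta/\nu\le cH(\xi)^{p-1}$, by \eqref{Abound}. Since $H(\xi)\le m\le2H(\xi)+d$ and $p<2$,
$$m^{p-1}\le2m^{p-2}H(\xi)+m^{p-2}d\le cH(\xi)^{p-1}.$$
Thus $m\le cH(\xi)$, and \eqref{coeff} yields
$$\delta d\le\frac2\nu\,\delta^2m^{2-p}\le c\,|x-y|^2(g(x)+g(y))^2H(\xi)^p.$$
The claim follows again from \eqref{V}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{est}. Let $x_0$ be the centre of $B_R$, and replace $u,F,f,g,k$ by
$$R^{-1}u(x_0+Rx),\qquad F(x_0+Rx,\xi),\qquad Rf(x_0+Rx),\qquad Rg(x_0+Rx),\qquad Rk.$$
This preserves the hypotheses and, as $p'(1-n/r)=2-n$, multiplies both sides of \eqref{est} by $R^{2-n}$. So we may take $B_R=B_1(0)$. On $B_1$ define
$$V=V_p(Du),\qquad U=H(Du)^{\frac p2},\qquad S=A(\cdot,Du),\qquad\gamma=(g-k)_+,$$
and set these functions, as well as $f$, equal to zero outside $B_1$. The definitions and \eqref{Abound} give, on $B_1$,
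\begin{equation}\label{pointwise}
|V|\le U\le|V|+\mu^{\frac p2},\qquad|Du|\le U^{1+\theta},\qquad|S|\le c\,U^{1-\theta}.
\end{equation}
Fix $\eta\in C_0^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $0<\rho<\frac14$ and $|h|<\rho$, put
$$P=\|U\|_2,\qquad X(h)=\frac1\rho\|\eta\,\tau_hV\|_2+P,\qquad E=\left(\fint_{B_\rho}X(h)^2dh\right)^{\frac12}.$$
These quantities are finite, because $u\in W^{1,p}(B_1)$. We shall bound $E$ independently of $\rho$.

\medskip\noindent\textbf{Step 1: a splitting of $U$.}
Let $v=\eta V$. From $\tau_hv=\eta\,\tau_hV+V(\cdot+h)\,\tau_h\eta$ we get $\|\tau_hv\|_2\le c\rho X(h)$, so Lemma \ref{split} gives
\begin{equation}\label{vrho}
\|v_\rho\|_{2^*}+\|Dv_\rho\|_2+\rho^{-1}\|v-v_\rho\|_2\le cE.
\end{equation}
Set
$$a=|v_\rho|+\mu^{\frac p2}\eta,\qquad b=|v-v_\rho|+\rho\|D\eta\|_\infty U.$$
By \eqref{pointwise}, \eqref{vrho} and $\mu^{p/2}\le cP\le cE$, we have
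\begin{equation}\label{ab}
\eta(x)U(y)\le a(y)+b(y)\quad\text{if }|x-y|<\rho,\qquad\|a\|_{2^*}\le cE,\qquad\|b\|_2\le c\rho E.
\end{equation}

\medskip\noindent\textbf{Step 2: testing the system.}
The Euler--Lagrange system reads $\int\langle S,D\psi\rangle\,dx=\int f\cdot\psi\,dx$. It holds for all $\psi\in W^{1,p}_0(B_1,\R^N)$, since $S\in L^{p'}$ and, by \eqref{exp}, $W_0^{1,p}(B_1)$ embeds in $L^{r'}$. Choose $\psi=\tau_{-h}\varphi$, where
$$\varphi=\eta^2\tau_hu,\qquad D\varphi=\eta^2\tau_hDu+\Psi,\qquad\Psi=\tau_hu\otimes D(\eta^2).$$
This gives
$$\int\eta^2\langle\tau_hS,\tau_hDu\rangle\,dx=-\int\langle S,\tau_{-h}\Psi\rangle\,dx+\int f\cdot\tau_{-h}\varphi\,dx=:I_1+I_2.$$
We apply Lemma \ref{twopoint} with $y=x+h$, $\xi=Du(x)$ and $\zeta=Du(x+h)$. The minimum allows us to pair each value of $g$ with the value of $U$ at the other point. Thus, for a.e.\ $h\in B_\rho$,
\begin{equation}\label{basic}
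X(h)^2\le c\left(P^2+\rho^{-2}|I_1|+\rho^{-2}|I_2|+I_3\right),
\end{equation}
where
$$I_3=\int\eta(x)^2\left[g(x)^2U(x+h)^2+g(x+h)^2U(x)^2\right]dx.$$

\emph{The cut-off term $I_1$.} By \eqref{V}, on the support of $\eta$,
\begin{equation}\label{tauDu}
|\tau_hDu|\le c\,|\tau_hV|\,\big(U+U(\cdot+h)\big)^\theta.
\end{equation}
H\"older's inequality, \eqref{exp}, \eqref{ftc} and \eqref{pointwise} then show that
$$\|D\Psi\|_p\le c\|\eta\,\tau_hDu\|_p+c\|\tau_hu\|_{L^p(B_{3/4})}\le c\|\eta\,\tau_hV\|_2P^\theta+c\rho P^{1+\theta}\le c\rho X(h)P^\theta.$$
Since $\|S\|_{p'}\le cP^{1-\theta}$, we obtain
\begin{equation}\label{I1}
|I_1|\le\rho\,\|S\|_{p'}\|D\Psi\|_p\le c\rho^2PX(h).
\end{equation}

\emph{The datum term $I_2$.} For $z=a$ and $z=b$, let
$$\Phi[z](x)=\eta(x)|\tau_hV(x)|\,\big(z(x)+z(x+h)\big)^\theta+\rho\int_0^1(Uz^\theta)(x+th)\,dt.$$
As $\eta\le\eta^\theta$, \eqref{ab} gives $\eta(x)U(y)^\theta\le a(y)^\theta+b(y)^\theta$ for $|x-y|<\rho$. Together with \eqref{tauDu}, \eqref{ftc} and $|Du|\le U^{1+\theta}$, this yields
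$$|D\varphi|\le\eta^2|\tau_hDu|+c\,\eta|\tau_hu|\le c\,\Phi[a]+c\,\Phi[b].$$
By H\"older's inequality with the exponents in \eqref{exp},
$$\|\Phi[a]\|_{r'}\le c\rho X(h)\|a\|_{2^*}^\theta,\qquad\|\Phi[b]\|_p\le c\rho X(h)\|b\|_2^\theta.$$
Lemma \ref{sum} and \eqref{ab} now imply
\begin{equation}\label{I2}
|I_2|\le\|f\|_r\|\tau_{-h}\varphi\|_{r'}\le c\rho^2\|f\|_r\,E^\theta X(h).
\end{equation}

\emph{The coefficient term $I_3$.} From $g\le k+\gamma$ on $B_1$ and \eqref{ab},
$$I_3\le ck^2P^2+c\int\left[\gamma(y-h)^2+\gamma(y+h)^2\right]\left[a(y)^2+b(y)^2\right]dy.$$
The increment now appears only in $\gamma$. By the inequalities of Minkowski and H\"older, the mean $\Gamma(y)=\fint_{B_\rho}\gamma(y+h)^2dh$ satisfies
$$\|\Gamma\|_{n/2}\le\|\gamma\|_n^2\le\varepsilon_0^2,\qquad\|\Gamma\|_\infty\le|B_\rho|^{-\frac2n}\|\gamma\|_n^2\le c\rho^{-2}\varepsilon_0^2.$$
Hence, by Tonelli's theorem and \eqref{ab},
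\begin{equation}\label{I3}
\fint_{B_\rho}I_3\,dh\le ck^2P^2+c\|\Gamma\|_{n/2}\|a\|_{2^*}^2+c\|\Gamma\|_\infty\|b\|_2^2\le ck^2P^2+c\,\varepsilon_0^2E^2.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Average \eqref{basic} over $h\in B_\rho$ and insert \eqref{I1}, \eqref{I2} and \eqref{I3}. Since $\fint_{B_\rho}X\,dh\le E$ and $1+\theta=\frac2p$,
$$E^2\le c_0\left[(1+k^2)P^2+PE+\|f\|_rE^{\frac2p}+\varepsilon_0^2E^2\right],\qquad c_0=c_0(n,N,p,\nu,L).$$
Fix $\varepsilon_0$ by $c_0\varepsilon_0^2=\frac12$. As $E$ is finite, Young's inequality lets us absorb every term containing $E$, and we get
$$E^2\le c\,(1+k^2)P^2+c\,\|f\|_r^{p'}\qquad\text{for all }0<\rho<\tfrac14.$$
By \eqref{vrho}, $\|Dv_\rho\|_2^2$ obeys a bound of the same form. Since $v_\rho\to v$ in $L^2$ as $\rho\to0$, we conclude that $v\in W^{1,2}(\R^n)$ and that the bound holds for $\|Dv\|_2^2$. On $B_{1/2}$ we have $v=V_p(Du)$, so \eqref{est} is proved.
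\end{proof}

As in \cite{CGP}, second derivatives are obtained at once.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $u\in W^{2,p}_\loc(\Omega,\R^N)$.
\end{corollary}

\begin{proof}
By \eqref{tauDu} and Theorem \ref{main}, $\|\eta\,\tau_hDu\|_p\le cP^\theta\|\eta\,\tau_hV\|_2=O(|h|)$ as $h\to0$.
\end{proof}

\section{A counterexample}\label{sec:example}

This section plays no role in the proof. It shows that, whatever $\beta$ is, the constant in \eqref{estCGP} cannot depend on the structural parameters alone, even if one of $f$ and $g$ vanishes. (The argument in the first arXiv version of \cite{CGP} arrives at such a constant because it applies Sobolev's inequality to $V_p(Du)$ without the power $2^*/2$ on the right-hand side.)

Let $N=1$, $\mu=1$ and $\Omega=B_2(0)$. For $j,\lambda\ge1$, put
$$u(x)=\lambda\left(2x_1-\frac{\cos(jx_1)}{j}\right),\qquad s=H(Du)^{p-2}D_1u.$$
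Then $\lambda\le D_1u\le3\lambda$. With constants depending only on $n$ and $p$,
$$c^{-1}\lambda^{p-1}\le s\le c\lambda^{p-1},\qquad|Ds|\le cj\lambda^{p-1},\qquad\int_{B_{1/2}}|D(V_p(Du))|^2dx\ge c^{-1}j^2\lambda^p.$$
Take $F(x,\xi)=\frac1p\alpha(x)H(\xi)^p$ with $\alpha>0$. By convexity, $u$ is a local minimizer as soon as $-D_1(\alpha s)=f$. We can arrange this, together with \eqref{coeff}, in two ways:
\begin{itemize}
\item[(a)] $\alpha=1$, \ $f=-D_1s$, \ $g=0$;
\item[(b)] $\alpha=\lambda^{p-1}/s$, \ $f=0$, \ $g\equiv cj$.
\end{itemize}
In both cases $F$ is smooth and satisfies all the hypotheses of \cite{CGP}, with structural constants independent of $j$ and $\lambda$. On $B_1$, inequality \eqref{estCGP} implies
$$j^2\lambda^p\le c\,C\left(\lambda^p+j^r\lambda^{(p-1)r}+j^n\right).$$
Since $(p-1)r<p$, taking $\lambda$ large in terms of $j$ forces $C\ge j^2/c$, and $j$ is arbitrary.

Even for fixed $u$, $f$ and $g$, a single constant need not serve for all balls $B_R\Subset\Omega$. Take disjoint balls $B_{2R_i}(z_i)\Subset\Omega$ accumulating only at $\partial\Omega$. Choose $\tilde u\in C^\infty(\Omega)$ equal on $B_{R_i}(z_i)$ to $R_i\,u((x-z_i)/R_i)$, with $j=e^{1/R_i}$ and $\lambda=\lambda_i$ sufficiently large. Then $\tilde u$ is a local minimizer for $\alpha=1$, $g=0$ and the datum $f=-\operatorname{div}\big(H(D\tilde u)^{p-2}D\tilde u\big)\in C^\infty(\Omega)$. On the $i$-th ball, \eqref{estCGP} requires $C\ge c^{-1}R_i^{\beta-2}e^{2/R_i}$, which tends to infinity.

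\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, \emph{Regularity for minimizers of non-quadratic functionals: the case $1<p<2$}, J. Math. Anal. Appl. 140 (1989), 115--135.

\bibitem{AGP} P. Ambrosio, A. G. Grimaldi, A. Passarelli di Napoli, \emph{On the second-order regularity of solutions to widely singular or degenerate elliptic equations}, arXiv:2401.13116.

\bibitem{BCGOP} A. L. Bais\'on, A. Clop, R. Giova, J. Orobitg, A. Passarelli di Napoli, \emph{Fractional differentiability for solutions of nonlinear elliptic equations}, arXiv:1603.05565.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{CGP} A. Clop, A. Gentile, A. Passarelli di Napoli, \emph{Higher differentiability results for solutions to a class of non-homogeneous elliptic problems under sub-quadratic growth conditions}, Bull. Math. Sci. 13 (2023), no. 2, 2350008. Our references are to the version of March 2022, arXiv:2203.12283.

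\bibitem{CPR} A. Clop, A. Passarelli di Napoli, S. Russo, \emph{Regularity for minimizers of non autonomous singular functionals with anisotropic growth}, arXiv:2606.24293.

\bibitem{CMR} D. Cruz-Uribe, K. Moen, S. Rodney, \emph{Regularity results for weak solutions of elliptic PDEs below the natural exponent}, arXiv:1408.6749.

\bibitem{Gen} A. Gentile, \emph{Regularity for minimizers of a class of non-autonomous functionals with sub-quadratic growth}, Adv. Calc. Var. 15 (2022), 385--399.

\bibitem{IR} L. I. Ignat, J. D. Rossi, \emph{Decay estimates for nonlocal problems via energy methods}, J. Math. Pures Appl. 92 (2009), 163--187.

\bibitem{Mir} C. Miranda, \emph{Sulle equazioni ellittiche del secondo ordine di tipo non variazionale, a coefficienti discontinui}, Ann. Mat. Pura Appl. 63 (1963), 353--386.

\bibitem{Nir} L. Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 649--675.

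\bibitem{PdN} A. Passarelli di Napoli, \emph{Higher differentiability of minimizers of variational integrals with Sobolev coefficients}, Adv. Calc. Var. 7 (2014), 59--89.

\end{thebibliography}
\end{document}
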